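\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ev}{\operatorname{ev}}

\title[Secant Dirichlet series and Eichler integrals at $e$]%
{On the algebraic independence of secant Dirichlet series and Eichler integrals at $e$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The secant Dirichlet series $\psi_{2m}(\tau)=\sum_{n\ge1}\sec(\pi n\tau)/n^{2m}$ is known to be an algebraic multiple of $\pi^{2m}$ when $\tau$ is a real quadratic irrationality. We prove that the numbers $e$, $\psi_2(e)/\pi^2$, $\psi_4(e)/\pi^4,\dots$ are algebraically independent. More generally, we determine all algebraic relations among the normalized values of Eichler integrals of Eisenstein series, of all odd weights and all levels, at any one point in the $\mathrm{GL}_2(\Q)$-orbit of $e^{2/k}$ or $\tan(1/k)$. The relations are generated by linear ones, some of which give closed forms at transcendental points. We also obtain algebraic independence for Eichler integrals of newforms of odd weight. The proofs use period polynomials to express the values through sums of products of Bessel functions, and then determine the differential equations of these sums.
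\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the secant Dirichlet series
\begin{equation}\label{eq:psi}
\psi_s(\tau)=\sum_{n=1}^\infty\frac{\sec(\pi n\tau)}{n^s}
\end{equation}
of Lal\'{\i}n, Rodrigue and Rogers \cite{lrr}. Berndt and Straub \cite{bs} showed that $\psi_{2m}$ is an Eichler integral of an Eisenstein series of weight $2m+1$. It is thus an odd weight companion of the cotangent series in Ramanujan's formula for the odd zeta values. Its modular functional equations can be solved at a fixed point, so that $\psi_{2m}(\tau)/\pi^{2m}\in\Q(\tau)$ for real quadratic $\tau$. For example, $\psi_2(\sqrt2)=-\pi^2/3$. Such evaluations were conjectured in \cite{lrr}, proved in \cite{bs} and \cite{cg}, and extended in \cite{straub}. For the cotangent series they go back to Lerch; see \cite{berndt}. The conjectures of \cite{bs} on the zeros of the associated period polynomials have recently been settled by Pathak \cite{pathak}.

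At a point which is not fixed, the functional equations merely relate one unknown value to another. Accordingly, the transcendence theorem of Gun, Murty and Rath \cite{gmr} concerns differences of two values of an Eichler integral. We are not aware of any explicit real number $\tau$, other than a rational or quadratic one, for which the arithmetic nature of a single value $\psi_{2m}(\tau)/\pi^{2m}$ was known. Here we prove (Theorem~\ref{thm:e}) that
\[
e,\qquad \frac{\psi_2(e)}{\pi^2},\qquad \frac{\psi_4(e)}{\pi^4},\qquad \frac{\psi_6(e)}{\pi^6},\qquad\dots
\]
are algebraically independent. This is a special case of Theorem~\ref{thm:main}. That theorem describes all algebraic relations among the Eichler integrals of Eisenstein series of odd weight, of arbitrary level, at a point such as $e^{2/k}$ or $\tan(1/k)$.

In Section~\ref{sec:cf}, we iterate the functional equation along Lambert's continued fraction. This turns the Eichler integral of weight $2m+1$ into a series of products of $2m-1$ Bessel functions. The simplest instances are
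\begin{equation}\label{eq:psi2e}
\sum_{n=1}^\infty\frac{\sec(\pi ne)}{n^2}
=\pi^2\left(\frac16-\frac{e^2}4+\int_0^1e^t\bigl[\cos(t-t^2)-\sin(t-t^2)\bigr]\,dt\right)
\end{equation}
and the closed form
\begin{equation}\label{eq:closed}
\sum_{n=1}^\infty\frac{\sec(\pi n\tau)}{n^2}=\pi^2\left(\frac16-\frac{\tau^2}4\right),
\qquad \tau=\tan\left(\frac\pi4+\frac18\right).
\end{equation}
The functional equation is used in the form of Sczech's cocycle relation \cite{sczech}. For $m=1$, the resulting series are error sums of the kind evaluated by Elsner \cite{elsner} and by Allouche and Baruchel \cite{ab}.

The Bessel sums are $E$-functions, and in Section~\ref{sec:module} we construct the differential modules, of rank $m^2$, which govern them. In Section~\ref{sec:irred}, we show that these modules are irreducible, apart from the splitting caused by one symmetry. The proof compares a lattice at $0$ with a lattice at $\infty$. This idea comes from the theory of Gauss--Manin systems of Laurent polynomials \cite{ds}, but we need none of its results. In Section~\ref{sec:indep}, differential Galois theory and the Siegel--Shidlovskii theorem then give the algebraic independence of the Bessel sums.

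Section~\ref{sec:values} contains the main theorems. In Section~\ref{sec:cusp}, we apply the same results to cusp forms. For every newform $f=\sum a_nq^n$ of weight $2m+1\ge5$, we find that
\begin{equation}\label{eq:cusp}
\frac1{L(f,2m)}\sum_{n=1}^\infty\frac{a_n\cos(2\pi ne)}{n^{2m}}
\end{equation}
is transcendental, and that such numbers of distinct weights are algebraically independent.

Throughout, $m$ is a positive integer, $w=2m-1$, and $\zeta$ denotes a root of unity.

\section{Eichler integrals along Lambert's continued fraction}\label{sec:cf}

Let $\varphi:\Z^2\to\Qb$ be periodic modulo $N$ and odd, that is, $\varphi(-k,-l)=-\varphi(k,l)$. Put
\begin{equation}\label{eq:Phi}
\Phi_{2m}(\tau;\varphi)=\frac1{\pi^{2m+1}}\sum_{k\ne0}\frac1{k^{2m}}\sum_{l\in\Z}\frac{\varphi(k,l)}{k\tau+l},
\end{equation}
where the inner sum is a symmetric limit. For nonreal $\tau$, the $2m$th derivative of \eqref{eq:Phi} is, up to a factor and a constant term, the Eisenstein series $\sum\varphi(k,l)(k\tau+l)^{-2m-1}$. These series span the Eisenstein series of weight $2m+1$ on all congruence subgroups. By the partial fraction expansion of the secant,
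\begin{equation}\label{eq:phi0}
\psi_{2m}(\tau)=(2\pi)^{2m}\,\Phi_{2m}(\tau;\varphi_0),\qquad
\varphi_0(k,l)=\begin{cases}\chi_{-4}(l),&k\text{ even},\\0,&k\text{ odd}.\end{cases}
\end{equation}

We call $\tau$ a \emph{Lambert number} if it is the image of $\tan(x_0)/x_0$ under an element of $\mathrm{GL}_2(\Q)$, where $1/x_0^2$ is a nonzero integer. The choices $x_0=1/k$ and $x_0=i/k$ show that $\tan(1/k)$, $\tanh(1/k)$ and $e^{2/k}$ are Lambert numbers. We fix such a number $\tau$. For a vector $v=(p,q)$ and for $(k,l)\in\Z^2$, write
\[
\beta=\beta(v)=q\tau-p,\qquad \lambda=k\tau+l,\qquad u=u(v)=kp+lq=q\lambda-k\beta .
\]

Let $j_n(x)=\sqrt{\pi x/2}\,J_{n+1/2}(x)$. Then $j_{-1}=\cos x$, $j_0=\sin x$ and $j_{n+1}=\frac{2n+1}xj_n-j_{n-1}$. Choose linearly independent vectors $v_{-1}\in\Z^2$ and $v_0\in x_0\Z^2$ with $\beta(v_0)/\beta(v_{-1})=\tan x_0$, and define
\begin{equation}\label{eq:rec}
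v_{n+1}=\frac{2n+1}{x_0}\,v_n-v_{n-1}.
\end{equation}
Then $v_n$ lies in $\Z^2$ for odd $n$ and in $x_0\Z^2$ for even $n$, and
\begin{equation}\label{eq:beta}
\beta_n:=\beta(v_n)=\kappa\,j_n(x_0),\qquad \kappa=\beta_{-1}/\cos x_0 .
\end{equation}
Both $\tau$ and $\kappa$ belong to $\Qb(e^{ix_0})$.

With $Q_n=(2n-1)!!\,|x_0|^{-n}$, we have $|v_n|\ll Q_n$ and $|\beta_n|\asymp1/Q_{n+1}$. This implies the familiar bound
\begin{equation}\label{eq:dioph}
|k\tau+l|\gg_\varepsilon(1+|k|)^{-1-\varepsilon},\qquad (k,l)\ne(0,0).
\end{equation}
Indeed, take the least $n$ for which $|k\beta_n|$ and $|k\beta_{n+1}|$ are at most $|x_0|/2$. One of $u(v_n)$, $u(v_{n+1})$ is nonzero, hence at least $|x_0|$ in absolute value. So $|\lambda|\gg1/Q_{n+1}$, while $Q_n\ll1+|k|$.

For nonzero $v\in\Z^2$, put
\[
\Psi(v)=\frac1{\pi^{2m+1}}\sum_{u\ne0}\Bigl(\frac\beta u\Bigr)^{2m}\,\frac{\varphi(k,l)}\lambda .
\]
Here we first sum symmetrically over the pairs $(k,l)$ with a given value of $u$. Thus $\Psi(1,0)=\Phi_{2m}(\tau;\varphi)$. Since $\Psi(v)$ is unchanged when $v$ is scaled, $\Psi(v_n)$ is defined as well.

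\begin{lemma}\label{lem:conv}
The outer sum in $\Psi(v)$ converges absolutely, and $\Psi(v_n)\to0$.
\end{lemma}

\begin{proof}
We may take $v$ primitive. For fixed $u$, the values of $\lambda$ form an arithmetic progression with difference $\beta$. The inner sum of $\varphi/\lambda$ is therefore $O(1/|\lambda_u|)$, where $\lambda_u$ is the term closest to $0$. That term has $|k|\le|q|+|u/\beta|$. Along the sequence $v_n$ the product $q\beta$ is bounded, so $|k|\ll|u/\beta|$. By \eqref{eq:dioph}, the $\lambda_u$ with $R\le|u|<2R$ are separated from each other, and from $0$, by $\gg(R/|\beta|)^{-1-\varepsilon}$. The sum of the $1/|\lambda_u|$ is thus $\ll(R/|\beta|)^{1+2\varepsilon}$. Summing over dyadic $R$ gives $\Psi(v)\ll|\beta|^{2m-1-2\varepsilon}$. The same estimate, with constants depending on $v$, gives convergence for every $v$.
\end{proof}

\begin{lemma}\label{lem:cocycle}
Let $v=(p,q)$ and $v'=(p',q')$ be in $\Z^2$ with $D=pq'-p'q\ne0$, and write $\beta'=\beta(v')$, $u'=u(v')$. Then
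\begin{equation}\label{eq:cocycle}
\Psi(v)-\Psi(v')=P(\beta,\beta')+c\,\frac{\beta^{2m}}{\beta'}+c'\,\frac{\beta'^{\,2m}}{\beta},
\end{equation}
where
\begin{gather*}
P(X,Y)=-\frac D{\pi^{2m+1}}\sum_{a+b=w}X^aY^b\sum_{uu'\ne0}\frac{\varphi(k,l)}{u^{a+1}u'^{\,b+1}},\\
c=\frac D{\pi^{2m+1}}\sum_{u'=0\ne u}\frac{\varphi(k,l)}{u^{2m+1}},\qquad
c'=\frac D{\pi^{2m+1}}\sum_{u=0\ne u'}\frac{\varphi(k,l)}{u'^{\,2m+1}},
\end{gather*}
and a variable with exponent $1$ is summed first and symmetrically. The numbers $c$, $c'$ and the coefficients of $P$ are algebraic. They depend only on $D$ and on $v$, $v'$ modulo $ND$.
\end{lemma}

\begin{proof}
For $0\le a\le2m$, let
\[
\Sigma_a=\sum_{uu'\ne0}\Bigl(\frac\beta u\Bigr)^a\Bigl(\frac{\beta'}{u'}\Bigr)^{2m-a}\frac{\varphi(k,l)}\lambda ,
\]
where $\Sigma_{2m}$ is ordered as $\Psi(v)$ and $\Sigma_0$ as $\Psi(v')$. The other $\Sigma_a$ converge absolutely. Indeed, in the region $\max(|k|,|l|)\asymp R$, two of $|u|$, $|u'|$, $|\lambda|$ are $\gg R$, and by \eqref{eq:dioph} the reciprocals of the third have sum $\ll R^{1+2\varepsilon}$.

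Since $D\lambda=\beta'u-\beta u'$, we have
\[
\Sigma_{a+1}-\Sigma_a=-D\beta^a\beta'^{\,w-a}\sum_{uu'\ne0}\frac{\varphi(k,l)}{u^{a+1}u'^{\,w-a+1}} .
\]
We add these equations. Restoring the terms with $u'=0$ in $\Psi(v)$, and those with $u=0$ in $\Psi(v')$, gives \eqref{eq:cocycle}.

We have $D\cdot(k,l)=(q'u-qu',\,pu'-p'u)$. So $\varphi$, extended by zero, is a function of $(u,u')\in\Z^2$ of period $ND$, and it depends only on the stated data. Finally, the symmetric sum of $u^{-r}$ over the nonzero elements of a residue class lies in $\pi^r\Qb$.
\end{proof}

Each term of \eqref{eq:cocycle} is invariant under scaling $v$ or $v'$. So the lemma applies to the pair $v_{n-1}$, $v_n$, and we denote the resulting data by $P_n$, $c_n$, $c_n'$.

\begin{proposition}\label{prop:series}
The sequences $P_n$ and $c_n$ are periodic, and, modulo $\Qb(\tau)$,
\begin{equation}\label{eq:series}
\Phi_{2m}(\tau;\varphi)\equiv\sum_{n\ge0}\left[P_n(\beta_{n-1},\beta_n)+c_n\,\frac{\beta_{n-1}^{2m}-\beta_{n+1}^{2m}}{\beta_n}\right].
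\end{equation}
\end{proposition}

\begin{proof}
The determinant $D$ does not depend on $n$. Modulo any integer, the recurrence for the underlying integer vectors is invertible and has periodic coefficients. So these vectors are periodic modulo that integer, which proves the first claim.

If $u(v_n)=0$, then $u(v_{n+1})=-u(v_{n-1})$. Hence $c'_{n+1}=-c_n$. Now add the equations \eqref{eq:cocycle} along $(1,0),v_{-1},v_0,v_1,\dots$ and use Lemma~\ref{lem:conv}.
\end{proof}

\begin{example}\label{eg:secant}
Let $\varphi=\varphi_0$, and suppose that $p,q,p',q'$ are odd and $D=\pm2$. Then $\varphi_0$ is supported on odd $u$, $u'$, where it equals $\sin(\pi l/2)$. The addition formula for the sine gives
\begin{equation}\label{eq:chi8}
D\varphi_0=\chi_8(p'u)\chi_{-8}(pu')-\chi_{-8}(p'u)\chi_8(pu').
\end{equation}
In particular, $c=c'=0$. For $m=1$, we use $L(2,\chi_8)L(1,\chi_{-8})=\pi^3/32$ to get
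\[
\Psi(v)-\Psi(v')=\tfrac18\bigl[\chi_8(p)\chi_{-8}(p')\beta'-\chi_{-8}(p)\chi_8(p')\beta\bigr].
\]
For the pair $(1,0)$, $(-1,1)$ we have $\varphi_0=\cos(\pi u/2)\chi_{-4}(u')$, and so $\Psi(1,0)-\Psi(-1,1)=-\frac1{48}-\frac1{16}(\tau+1)^2$.

Suppose now that each $v_n$ is proportional to a vector $(p_n,q_n)$ with odd entries, that consecutive determinants are $\pm2$, and that the first two vectors are $(-1,1)$ and $(1,1)$. Then
\begin{equation}\label{eq:psi2}
\frac{\psi_2(\tau)}{\pi^2}=\frac16-\frac{\tau^2}4+\frac12\sum_{n\ge0}\chi_{-8}(p_n)\bigl[\chi_8(p_{n-1})-\chi_8(p_{n+1})\bigr](q_n\tau-p_n).
\end{equation}
For $\tau=\tan(\frac\pi4+\frac18)$, take $x_0=\frac18$, $v_{-1}=(-1,1)$ and $v_0=(1,1)$. Then $p_{n+1}\equiv-p_{n-1}\pmod 8$, so every term of the sum vanishes. This proves \eqref{eq:closed}.
\end{example}

\begin{example}\label{eg:e}
For $\tau=e$, take $x_0=i/2$, $v_{-1}=(-1,1)$ and $v_0=i(1,1)$. Then $v_n=i^{n+1}(p_n,q_n)$, where $p_{n+1}=p_{n-1}-(4n+2)p_n$, and likewise for $q_n$. So Example~\ref{eg:secant} applies. Modulo $8$, the sequence $p_0,p_1,\dots$ repeats $1,-3,3,-1$. The last term of \eqref{eq:psi2} is therefore
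\[
(e-1)-(3-e)-(7e-19)+(193-71e)+\cdots,
\]
with signs of period $4$. Hermite's integral $q_ne-p_n=\frac1{n!}\int_0^1(t-t^2)^ne^t\,dt$ now gives \eqref{eq:psi2e}. Numerically, $\psi_2(e)=-2.6639\ldots$
\end{example}

\section{A differential module for sums of Bessel functions}\label{sec:module}

Let $A=\C[x^{\pm1},s,X,Y]$ and put $Z=\frac{2s}xY-X$. The symbols $X$, $Y$, $Z$ stand for $J_{s-1}(x)$, $J_s(x)$, $J_{s+1}(x)$. A subscript $r$ on a ring denotes the forms of degree $r$ in $X$ and $Y$. We define two automorphisms fixing $x$, and a derivation with $\partial x=1$ and $\partial s=0$, by
\begin{gather*}
\sigma:(s,X,Y)\mapsto(s+1,Y,Z),\qquad \iota:(s,X,Y)\mapsto(-s,-Z,Y),\\
\partial X=\frac{s-1}xX-Y,\qquad \partial Y=X-\frac sxY .
\end{gather*}
One checks that $\partial$ commutes with $\sigma$ and $\iota$, that $\iota^2=1$, and that $\iota\sigma\iota=-\sigma^{-1}$ on $A_w$. Hence $\partial$ acts on
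\[
H=H_{m,\zeta}=A_w/(1-\zeta\sigma)A_w ,
\]
and $\iota$ induces an isomorphism $H_{m,\zeta}\cong H_{m,-1/\zeta}$. A linear map is called \emph{horizontal} if it commutes with $\partial$.

For $h=h(s,X,Y)\in A_w$, let
\[
S_\zeta(h)=\sum_{n\ge0}\zeta^n\,h\bigl(n+\tfrac12,J_{n-1/2}(x),J_{n+1/2}(x)\bigr).
\]
The recurrences for the Bessel functions give
\begin{equation}\label{eq:S}
S_\zeta(h)'=S_\zeta(\partial h),\qquad
S_\zeta\bigl((1-\zeta\sigma)g\bigr)=\Bigl(\frac2{\pi x}\Bigr)^{w/2}g\bigl(\tfrac12,\cos x,\sin x\bigr).
\end{equation}
So the sums $S_\zeta(h)$ satisfy an inhomogeneous differential system with homogeneous part $H$.

We write $\deg$ for the total degree in $x$ and $s$. It is not increased by $\sigma^{\pm1}$. Put
\[
T=xX,\qquad U=xZ=2sY-T,\qquad \cV=\C[x,s,T,Y],
\]
and let $e_{a,b}=T^aU^bY^{w-a-b}$ for $0\le a,b<m$.

\begin{lemma}\label{lem:basis}
The $e_{a,b}$ form a basis of $H$ over $\C[x^{\pm1}]$. Every $h\in\cV_w$ with $\deg h\le j$ can be written as
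\[
h=\sum c_{a,b}\,e_{a,b}+(1-\zeta\sigma)g,
\]
where $c_{a,b}\in\C[x]$ has degree at most $j-a-b$, and $g\in\cV_w$ has degree at most $j$. This decomposition is defined over $\Q(\zeta)$.
\end{lemma}

\begin{proof}
Let $C=\C[s,T,Y]$. Since $2sY=T+U$, the part of $C_r$ of degree $j$ is $Y^{r-j}\C[T,U]_j$ if $j\le r$, and $s^{j-r}\C[T,U]_r$ if $j\ge r$. No monomial of degree at most $w$ in $T$, $U$ is divisible by both $T^m$ and $U^m$. Hence
\begin{equation}\label{eq:sylvester}
C_w=\bigoplus_{a,b<m}\C e_{a,b}\ \oplus\ T^mC_{m-1}\ \oplus\ U^mC_{m-1}.
\end{equation}
For $f_1,f_2\in\cV_{m-1}$, let $g=T^mf_1-\zeta^{-1}\sigma^{-1}(U^mf_2)$. Then
\begin{equation}\label{eq:Delta}
(1-\zeta\sigma)g=T^mf_1+U^mf_2-x^mY^m\bigl(\zeta\sigma f_1+\zeta^{-1}\sigma^{-1}f_2\bigr).
\end{equation}
We have $\sigma T=\sigma^{-1}U=xY$, $\sigma Y=U/x$ and $\sigma^{-1}Y=T/x$. So $g\in\cV_w$, and the last term of \eqref{eq:Delta} lies in $x\cV_w$.

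By \eqref{eq:sylvester}, the $\C[x]$-linear map $((c_{a,b}),f_1,f_2)\mapsto\sum c_{a,b}e_{a,b}+(1-\zeta\sigma)g$ is thus bijective modulo $x$, and so it is injective. It sends the triples with $\deg c_{a,b}\le j-a-b$ and $\deg f_i\le j-m$ to elements of degree at most $j$. These two spaces have the same finite dimension, again by \eqref{eq:sylvester}, so the map between them is bijective. After inverting $x$, the elements $g$ exhaust $X^mA_{m-1}\oplus Y^mA_{m-1}=A_w$, which gives the first claim.
\end{proof}

Let $V=\bigoplus\C[x]e_{a,b}$ be the image of $\cV_w$ in $H$. Since
\[
x\partial T=sT-x^2Y,\qquad x\partial Y=T-sY,
\]
the operator $x\partial$ preserves $V$. On the graded space $V/xV=C_w/(T^m,U^m)$ it raises the degree by one, so it is nilpotent there. Thus $H$ has no singularities in $\C^*$, and $0$ is a regular singular point with \emph{unipotent monodromy}. Moreover, a horizontal endomorphism of $H\otimes\C(x)$ preserves $V$, and a horizontal map $H\to\C(x)$ sends $V$ into $\C[x]$. For a pole of order $j>0$ at $0$ would make $\pm j$ an eigenvalue of a nilpotent operator.

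Next, put $\nu=s/x$, and let $\cW=\C[x^{-1},\nu,X,Y]$ be the ring of elements of degree at most $0$. It is stable under $\sigma$, $\iota$ and $\partial$. Applying Lemma~\ref{lem:basis} to $x^jh$ with $j$ large, we see that the image of $\cW_w$ in $H$ is
\[
W=\bigoplus\C[x^{-1}]\,x^{-a-b}e_{a,b}=\cW_w/(1-\zeta\sigma)\cW_w .
\]
Consequently,
\begin{equation}\label{eq:VW}
V\cap x^jW=\operatorname{span}_\C\{x^re_{a,b}:\ r\ge0,\ a+b+r\le j\}.
\end{equation}

From now on, we extend scalars to $\C(x)$ when we speak of submodules, quotients and isomorphisms.

\begin{lemma}\label{lem:dual}
The module $H_{m,\zeta}$ is isomorphic to the dual of $H_{m,1/\zeta}$.
\end{lemma}

\begin{proof}
Let $\hat A_w$ consist of the forms of degree $w$ with coefficients in $\C[x^{\pm1}]((1/s))$. Let $\{\ ,\ \}$ be the $\mathrm{SL}_2$-invariant pairing of binary forms. On $X\wedge Y$, the map $\sigma$ acts trivially and $\partial$ acts by $-1/x$. So the coefficient of $1/s$ in $x^{-w}\{g,h\}$ is a $\sigma$-invariant horizontal pairing. It identifies $\hat A_w/A_w$ with the $\C[x^{\pm1}]$-dual of $A_w$. The dual of $H_{m,1/\zeta}$ is therefore the kernel of $1-\zeta\sigma$ on $\hat A_w/A_w$, and $g\mapsto(1-\zeta\sigma)g$ maps this kernel horizontally to $H_{m,\zeta}$.

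The ranks agree, so it suffices to show that $1-\zeta\sigma$ is injective on $\hat A_w$. We use \eqref{eq:Delta} with $f_i\in\hat A_{m-1}$, and grade by giving $s$, $T$ degree $1$ and $x$, $Y$ degree $0$. In this grading, $\sigma^{\pm1}$ raises the degree of $f_i$ by at most $m-1$. So the leading part of \eqref{eq:Delta} comes from $T^mf_1+U^mf_2$. It is nonzero if $g\ne0$, because $T^m$ and $U^m$ are coprime and the $f_i$ are forms of degree $m-1$.
\end{proof}

\section{Irreducibility}\label{sec:irred}

The \emph{exponents} of $H$ are the eigenvalues of $\partial$ on
\[
\overline W=W/x^{-1}W=\C[\nu,X,Y]_w/(1-\zeta\sigma).
\]
By the formal splitting lemma \cite[\S11]{wasow}, $W\otimes\C[[1/x]]$ is a direct sum of $\partial$-stable lattices which lift the generalized eigenspaces. Horizontal maps respect the resulting decomposition over $\C((1/x))$. Exponents are additive in exact sequences, and they change sign on passing to the dual.

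Modulo $x^{-1}$, both $\sigma$ and $\partial$ are $\C[\nu]$-linear. They are diagonalized by the substitution
\begin{equation}\label{eq:subst}
\nu=\tfrac12(t+t^{-1}),\quad X=t^{-1}\ell_++t\ell_-,\quad Y=\ell_++\ell_-,\quad Z=t\ell_++t^{-1}\ell_- .
\end{equation}
For odd $d$, let $\ev_{d,t}(h)$ be the coefficient of $\ell_+^{(w+d)/2}\ell_-^{(w-d)/2}$ in $h$. On this monomial, $\sigma$ acts by $t^d$ and $\partial$ acts by
\[
\alpha(d,t)=-\tfrac d2\,(t-t^{-1}).
\]
There are $m^2$ pairs $(d,t)$ with $d\in\{1,3,\dots,w\}$ and $\zeta t^d=1$. Those with $t\ne\pm1$ give functionals $\ev_{d,t}$ on $\overline W$ which are linearly independent, since they are eigenvectors of $(\nu,\partial)$ with distinct pairs of eigenvalues. None of them vanishes on $Y^w$. If $\zeta\ne\pm1$, then the numbers $\alpha(d,t)$ are all the exponents, and they are nonzero.

For roots of unity $t,t'$ and odd $d,d'>0$, we have
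\begin{equation}\label{eq:distinct}
\alpha(d,t)=\alpha(d',t')\ne0\quad\Longrightarrow\quad d=d'\ \text{ and }\ t'\in\{t,-1/t\}.
\end{equation}
Indeed, at a place above an odd prime $p$, the valuation of $1-t^2$ lies between $0$ and $1/(p-1)<1$. So $d$ and $d'$ have the same valuation at $p$.

By \eqref{eq:distinct}, these nonzero exponents are distinct unless $\zeta=\pm i$. In that case, $H=H^+\oplus H^-$ splits into eigenspaces of $\iota$, and $\ev_{d,t}\circ\iota=\ev_{d,-1/t}$. Hence each exponent occurs once in $H^+$, and each exponent with $t\ne\pm i$ occurs once in $H^-$. The ranks of $H^\pm$ are $m(m\pm1)/2$.

The remaining cases $\zeta=\pm1$ involve the turning point $s=\pm x$ of Bessel's equation. They are isomorphic to each other, and they are the ones which occur for $\psi_{2m}(e)$.

\begin{lemma}\label{lem:turning}
Let $\zeta=1$ and $\mu=\nu-1$. Then $0$ is an exponent of multiplicity $m$, and the corresponding summand $W_0$ of $W\otimes\C[[1/x]]$ is stable under $x\partial$. In the basis $\mu^kY^w$, $0\le k<m$, of $W_0/x^{-1}W_0$, the operator $x\partial$ is triangular, with diagonal entries
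\[
-r_k=-\frac{w-1+2k}3 .
\]
If $m\ge2$, then every nonzero quotient of $H$ has a nonzero exponent.
\end{lemma}

\begin{proof}
Let $\mathcal O=\C[[x^{-1},\mu]][X,Y]$, and define $W_0=\mathcal O_w/(1-\sigma)\mathcal O_w$. Write $\nu=\cos\theta$. Modulo $x^{-1}$, the determinant of $1-\sigma$ on $\mathcal O_w$ is $\prod_{d>0}(2-2\cos d\theta)$, which vanishes to order $m$ at $\mu=0$. Hence $W_0$ is free of rank $m$ over $\C[[1/x]]$. Modulo $(x^{-1},\mu)$, the map $\sigma$ fixes $Y-X$ and sends $Y$ to $Y+(Y-X)$. So there the cokernel of $1-\sigma$ is spanned by $Y^w$. It follows that $\overline W_0=W_0/x^{-1}W_0$ has the basis $\mu^kY^w$, and that $W\otimes\C[[1/x]]$ maps onto $W_0$.

Since $\sigma$ is topologically unipotent, $\cD=\log\sigma$ is a derivation of $\mathcal O$. It commutes with $\partial$, has the same image as $1-\sigma$, and satisfies $\cD\mu=1/x$. On linear forms modulo $x^{-1}$, we have $\partial=\frac12(\sigma^{-1}-\sigma)=-\eta\cD$, where
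\[
\eta=\frac{\sin\theta}\theta=1+\frac\mu3+\cdots\in\C[[\mu]].
\]
Therefore $\cE=x(\partial+\eta\cD)$ is a derivation of $\mathcal O$. With $\eta'=d\eta/d\mu$, we have
\[
\cE\mu=\eta-\nu=-\tfrac23\mu+\cdots,\qquad [\cE,\cD]=-\eta'\cD .
\]
Consider the linear forms modulo $(x^{-1},\mu)$. The commutator shows that $\cE$ is triangular in the basis $Y$, $Y-X$, and that its second diagonal entry is $\frac13$ less than the first. Its trace is $-1$, by the action on $X\wedge Y$. So the first entry is $-\frac13$.

Since $\eta\cD h=\cD(\eta h)-\eta'h/x$, we have $x\partial=\cE+\eta'$ on $W_0$. This operator acts on $\mu^k\overline W_0/\mu^{k+1}\overline W_0$ by $-\frac{2k}3-\frac w3+\frac13$. We have already found $m^2-m$ nonzero exponents, so $W_0$ is the summand belonging to the exponent $0$.

A nonzero quotient of $H$ without nonzero exponents is regular singular on $\C^*$ and has unipotent monodromy. It therefore yields a nonzero horizontal map $\cL:H\to\C(x)$. At infinity, $\cL$ factors through $W_0$, and $\cL(W_0)=x^{-r}\C[[1/x]]$ for some $r$. Its leading coefficient is a functional on $\overline W_0$ with eigenvalue $-r$. Let $k$ be maximal such that this functional is nonzero on $\mu^kY^w$. By triangularity, $r=r_k$. Now $(s-x)^kY^w$ lies in $V$, so its image under $\cL$ is a nonzero polynomial of degree $k-r_k=(k-w+1)/3$. For $m\ge2$, this number is negative, a contradiction.
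\end{proof}

By a \emph{block} we mean a module $H_{m,\zeta}$ with $\zeta\ne\pm i$, or a nonzero module $H^\pm_{m,\zeta}$ with $\zeta=\pm i$. The nonzero exponents of a block are simple.

\begin{theorem}\label{thm:irred}
Every block $M$ is irreducible.
\end{theorem}

\begin{proof}
We may assume that $m\ge2$ and, using $\iota$, that $\zeta\ne-1$. Put $h_0=sY^w$ if $M=H^-$, and $h_0=Y^w$ otherwise. Then $h_0$ has a nonzero component in each formal summand of $M$ with nonzero exponent.

We first show that every horizontal endomorphism $F$ of $M$ is a scalar. On each of the summands just mentioned, $F$ acts by a constant. It suffices to prove that $Fh_0=ch_0$ for some $c\in\C$. For then the image of $F-c$ has no nonzero exponent, and so it is zero by Lemma~\ref{lem:turning}.

If $\zeta\ne1$, then $F$ preserves both $V\cap M$ and $W\cap M$. By \eqref{eq:VW}, we have $V\cap W=\C Y^w$ and $V\cap xW\cap H^-=\C sY^w$. So $Fh_0\in\C h_0$.

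Let $\zeta=1$. If $F$ has a pole on $W_0$, then its order is a difference of two of the $r_k$. So the least $j\ge0$ with $Fh_0\in V\cap x^jW$ satisfies $3j\le w-1$. Suppose that $j\ge1$. The image $h\ne0$ of $x^{-j}Fh_0$ in $\overline W$ is a combination of the $X^aZ^bY^{w-a-b}$ with $a+b\le j$. Hence $\ev_{d,t}(h)$ is a combination of $t^{-j},\dots,t^j$. It vanishes whenever $t^d=1$ and $t\ne1$, because $F$ has no pole on the corresponding summand.

As $w-1>2j$, it follows that $\ev_{w,t}(h)=0$ identically in $t$. At $t=1$, the substitution \eqref{eq:subst} turns $h$ into a multiple of $(\ell_++\ell_-)^w$, which must then be zero. So $\ev_{d,1}(h)=0$ for all $d$. Consequently $\ev_{d,t}(h)$ vanishes identically for $d\ge2j+1$, and, by the symmetry $t\mapsto1/t$, also for $d\le-2j-1$. Thus $h$ is divisible by $(\ell_+\ell_-)^{m-j}$, as well as by $(\ell_++\ell_-)^{w-j}$. Since $2(m-j)>j$, this forces $h=0$. Hence $j=0$, and $Fh_0\in\C h_0$.

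Let $M^*$ denote the complex conjugate of the dual of $M$. By Lemma~\ref{lem:dual}, $H^*\cong H$. The modules $H^\pm$ are indecomposable, by what we just proved, and have different ranks. So $M^*\cong M$ in all cases, by the Krull--Schmidt theorem. The exponents are purely imaginary, and are therefore preserved by $*$. In particular, every nonzero submodule of $M$ has a nonzero exponent.

Now let $M'\subset M$ be a submodule. Then $M''=(M/M')^*$ embeds in $M$ and has the complementary exponents. The intersection $M'\cap M''$ has no nonzero exponent, so $M=M'\oplus M''$. The projection onto $M'$ is a scalar, whence $M'=0$ or $M'=M$.
\end{proof}

Let $K=\C(\sqrt x,e^{ix})$. We refer to \cite{vdps} for the differential Galois theory used from here on.

\begin{lemma}\label{lem:overK}
Blocks remain irreducible over $K$. If two different blocks of rank greater than $1$ are isomorphic over $K$, then they are $H_{m,\zeta}$ and $H_{m,-1/\zeta}$.
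\end{lemma}

\begin{proof}
A finite extension of $\C(x)$ inside the Picard--Vessiot field of a block is unramified over $\C^*$. It is trivial, because the monodromy is unipotent. So the Galois group $G$ is connected. Since $G$ acts irreducibly, so does its derived group. The latter is contained in the Galois group over $K$, because $K/\C(x)$ is abelian.

An isomorphism over $K$ between two blocks is unique up to a constant, so $\operatorname{Gal}(K/\C(x))$ acts on it by a character. It is therefore $e^{ikx}$ or $\sqrt x\,e^{ikx}$ times a rational matrix, with $k\in\Z$, and it shifts the exponents by $\pm ik$.

For $d\ge3$, the sum of the $\alpha(d,t)$ over $t$ is zero. So the sum of the exponents of $H$ has absolute value at most $1$. For $\zeta=\pm i$, this sum is $\zeta$, and the sums for $H^+$ and $H^-$ differ by $\zeta(1-3+5-\cdots)=(-1)^{m-1}m\zeta$. Hence the mean exponent has absolute value at most $1/m^2$ for $H$, and exactly
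\[
\frac{|1\pm(-1)^{m-1}m|}{m(m\pm1)}
\]
for $H^\pm$. When the rank exceeds $1$, these numbers are less than $\frac12$. Thus $k=0$, and the two blocks have the same exponents. Each has a nonzero exponent with $d=w$. So \eqref{eq:distinct} shows that they have the same $m$, and the same $\zeta$ up to $\zeta\mapsto-1/\zeta$.
\end{proof}

\section{Algebraic independence of the Bessel sums}\label{sec:indep}

For $0\le a,b<m$, define
\[
B^{a,b}_{m,\zeta}(x)=\sum_{n\ge0}\zeta^n\,j_{n-1}(x)^a\,j_n(x)^{w-a-b}\,j_{n+1}(x)^b
=\Bigl(\frac{\pi x}2\Bigr)^{w/2}\frac{S_\zeta(e_{a,b})}{x^{a+b}} .
\]

\begin{theorem}\label{thm:bessel}
Let $x_0\ne0$ be algebraic. Then $e^{ix_0}$ and the numbers $B^{a,b}_{m,\zeta}(x_0)$, for all $m\ge1$, all roots of unity $\zeta$ and all $0\le a,b<m$, are algebraically independent.
\end{theorem}

We first treat the functions. The following criterion is a special case of known results on unipotent radicals \cite{berman}, \cite{bertrand}.

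\begin{lemma}\label{lem:kummer}
Let finitely many vectors $y_i$ of analytic functions satisfy systems $y_i'=\mathsf A_iy_i+\mathsf b_i$ over $K$. Suppose that the homogeneous systems are irreducible, and that any two of them are equal or inequivalent. Suppose also that $y'=\mathsf Ay+\mathsf b$ has no solution over $K$ whenever $\mathsf b$ is a nontrivial $\C$-linear combination of the $\mathsf b_i$ with $\mathsf A_i=\mathsf A$. Then the coordinates of the $y_i$ are algebraically independent over $K$.
\end{lemma}

\begin{proof}
Let $L$ be the Picard--Vessiot field of the homogeneous systems. Its Galois group $G$ is reductive. The map $g\mapsto(gy_i-y_i)_i$ identifies $\operatorname{Gal}(L(y_i)/L)$ with a $G$-submodule of the direct sum of their solution spaces. If this submodule is everything, then its dimension is the number of coordinates, and we are done.

Otherwise, by Schur's lemma, a nontrivial combination $y$ of the $y_i$ with a common matrix $\mathsf A$ is defined over $L$. Then $G$ acts on the affine space of solutions of the system satisfied by $y$. Being reductive, it has a fixed point, which is a solution over $K$.
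\end{proof}

\begin{proposition}\label{prop:functions}
The functions $B^{a,b}_{m,\zeta}$ are algebraically independent over $K$.
\end{proposition}

\begin{proof}
Note that $\iota e_{a,b}=(-1)^{a+b}e_{b,a}$. In a pair of blocks $H_{m,\zeta}$, $H_{m,-1/\zeta}$ we use the bases $e_{a,b}$ and $\iota e_{a,b}$, and in $H^\pm$ we use a basis of elements $e_{a,b}\pm\iota e_{a,b}$. By \eqref{eq:S}, the corresponding sums satisfy inhomogeneous systems over $K$. In view of Lemma~\ref{lem:overK}, only the last hypothesis of Lemma~\ref{lem:kummer} has to be checked.

We begin with the blocks of rank $1$. These are the $H_{1,\zeta}$ and the two blocks $H^-_{2,\pm i}$. For them we have, respectively,
\begin{align*}
\partial Y&=\tfrac12(\zeta-\zeta^{-1})Y+\tfrac12(1-\zeta\sigma)(X+\zeta^{-1}Y),\\
\partial(sY^3)&=\tfrac32\zeta\,sY^3+\tfrac34x\,(1-\zeta\sigma)(X^2Y-\zeta XY^2).
\end{align*}
So the equations have the form $y'=i\gamma y+\mathsf b$, where $\sqrt x\,e^{-i\gamma x}\mathsf b$ is a nonzero constant times
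\[
e^{-ix\operatorname{Im}\zeta}(\cos x+\zeta^{-1}\sin x),\qquad\text{respectively}\qquad e^{-5\zeta x/2}\sin2x .
\]
Two of them are equivalent over $K$ when the $\gamma$ differ by an integer. By Liouville, a combination of functions $x^{-1/2}e^{i\omega x}$ has an elementary primitive only if all terms with $\omega\ne0$ are absent. So we need the displayed functions to be linearly independent modulo constants.

The frequencies $\omega=\pm\frac92$ each occur in just one function, of the second kind. Among the functions of the first kind, $\zeta=\pm i$ gives the single frequency $\mp2$. The pair $\zeta\ne-1/\zeta$ gives two independent combinations of the frequencies $\pm1-\operatorname{Im}\zeta$, which are nonzero and occur for no other $\zeta$. This proves the independence.

Now let $M$ be a block of rank greater than $1$, so that $w\ge3$. Let $y$ be a nontrivial combination of the one or two vectors attached to the class of $M$, with system $y'=\mathsf Ay+\mathsf b$. Suppose that this system has a solution over $K$. Its entries satisfy linear differential equations over $\C(x)$, so they lie in $\C(\sqrt x)[e^{\pm ix}]$. By \eqref{eq:S}, we have $\mathsf b=x^{-w/2}\sum_d\mathsf b_de^{idx}$, with $d$ odd, $|d|\le w$, and $\mathsf b_d$ rational. Discarding the other components of the solution, we may assume that it is $x^{-w/2}\sum_d\mathsf c_de^{idx}$, with rational $\mathsf c_d$. Its difference from $y$ solves the homogeneous system and changes sign around $0$. Since the monodromy is unipotent, this difference vanishes:
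\begin{equation}\label{eq:elementary}
y=x^{-w/2}\sum_d\mathsf c_d\,e^{idx},\qquad
\mathsf c_d'=\Bigl(\mathsf A-id+\frac w{2x}\Bigr)\mathsf c_d+\mathsf b_d .
\end{equation}

Suppose first that $M=H^+$. Then $S_\zeta(Y^w)/J_{1/2}^w$ lies in $\C(x,e^{ix})$. On one of the two rays $x=\pm iz$, $z>0$, this function equals $\sum_n(I_{n+1/2}(z)/I_{1/2}(z))^w$. Each term is at most $1$ and tends to $1$ as $z\to\infty$, so the sum tends to infinity. It is also at most $\sum_{n\ge0}I_n(z)/I_{1/2}(z)\le e^z/I_{1/2}(z)\ll\sqrt z$. No element of $\C(z,e^z)$ grows in this way.

Suppose next that $M\ne H^+$. In the chosen basis, $x\mathsf A$ and $x\mathsf b_d$ are polynomial by Lemma~\ref{lem:basis}, and $x\mathsf A$ is nilpotent at $0$. Since $w/2\notin\Z$, equation \eqref{eq:elementary} shows that $\mathsf c_d$ is polynomial. If we divide each basis element by $x^{a+b}$, then $\mathsf A$ and $\mathsf b_d$ become bounded at infinity. By \eqref{eq:distinct}, $id$ is not an exponent of $M$, because that would require $t=\pm i$. So $\mathsf c_d$ becomes bounded as well. Thus the entry of $\mathsf c_d$ belonging to a basis element of degree $j$ is a polynomial of degree at most $j$.

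If $M=H_{m,\zeta}$, we apply this to $Y^w$. It shows that $\sum_{n\ge1}\rho(n)j_n^w$ lies in the span of the $w+1$ functions $e^{idx}$, where $\rho(n)$ is a nontrivial combination of $\zeta^n$ and $(-1/\zeta)^n$. Since $j_n$ vanishes to order exactly $n+1$ at $0$, this sum is nonzero and vanishes to order at least $2w$. That is impossible for a solution of a linear differential equation of order $w+1$ with constant coefficients.

If $M=H^-$, we use $sY^w$ instead. Then $\sum_{n\ge1}(n+\frac12)\zeta^nj_n^w$ lies in the span of the $2w+2$ functions $e^{idx}$, $xe^{idx}$. So does its odd part, which is the sum over even $n\ge2$. This vanishes to order exactly $3w\ge2w+2$, which is again impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bessel}]
We use the Siegel--Shidlovskii theorem \cite{shidlovskii}, \cite[Theorem~1.1]{beukers}. Let $E$-functions $f_1,\dots,f_r$ satisfy a homogeneous linear system over $\Qb(x)$, and let $x_0\ne0$ be algebraic and not a pole of the system. Then the transcendence degree of the $f_i(x_0)$ over $\Qb$ equals that of the $f_i$ over $\Qb(x)$.

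Take finitely many pairs $(m,\zeta)$. By Lemma~\ref{lem:basis} and \eqref{eq:S}, the functions $B^{a,b}_{m,\zeta}$, together with finitely many $e^{idx}$, satisfy a homogeneous system over $\Qb[x^{\pm1}]$. By Proposition~\ref{prop:functions}, it remains to see that they are $E$-functions. For $n\ge0$, the nonzero derivatives of $j_n$ at $0$ are
\[
j_n^{(k)}(0)=(-1)^r\,2^n\binom kr\Big/\binom{2n+2r+1}{n+r},\qquad k=n+1+2r .
\]
They are at most $4^k$ in absolute value, and their denominators divide $\operatorname{lcm}(1,\dots,2k)$. The same holds for $j_{-1}$. Only the terms with $n\le k$ contribute to the $k$th derivative of $B^{a,b}_{m,\zeta}$ at $0$. So this derivative lies in $\Q(\zeta)$, has conjugates bounded by $(k+1)(4w)^k$, and has denominator dividing $\operatorname{lcm}(1,\dots,2k)^w$. These are the required bounds.
\end{proof}

\section{Values of Eichler integrals of Eisenstein series}\label{sec:values}

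We return to the Lambert number $\tau$, and specialize $H$ at $x=x_0$. Write $[a,b]=X^aZ^bY^{w-a-b}$, so that the $[a,b]$ with $a,b<m$ form a basis. The summand of \eqref{eq:series} involves forms $P(X,Y)$ with constant coefficients, and the polynomial
\[
\Omega=\frac{X^{2m}-Z^{2m}}Y=\varrho\sum_{r=0}^w(-1)^rX^{w-r}Z^r,\qquad \varrho=\frac{2s}{x_0}.
\]
For $a\ge m$, we have $[a,0]=\zeta[0,w-a]$ in $H$. So the forms with constant coefficients lie in the span of the basis elements $[a,0]$ and $[0,b]$, and
\begin{equation}\label{eq:kernel}
P(X,Y)=0\ \text{in } H\quad\Longleftrightarrow\quad P\in\C\,(X^w-\zeta Y^w).
\end{equation}

\begin{lemma}\label{lem:Omega}
Let $m\ge3$ and $\delta=2/x_0$. The coefficient of $[m-2,m-1]$ in the class of $(-1)^{m-1}\Omega$ is
\[
\binom m2\zeta\delta^2+(m-1)\zeta^2\delta+\zeta^{-1}\ne0 .
\]
Hence $\Omega$ is not equal in $H$ to a form with constant coefficients.
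\end{lemma}

\begin{proof}
Put $\mathbf f=[m-1,m-2]$ and $\mathbf g=[m-2,m-1]$, and write $\sim$ for equality in $H$ modulo the other basis elements. We have $\varrho Y=X+Z$, $\sigma\varrho=\varrho+\delta$ and $\sigma Z=(\varrho+\delta)Z-Y$. By Lemma~\ref{lem:basis}, $h\sim0$ whenever $h$ has total degree at most $2m-4$ in $\varrho$, $X$, $Z$. Every relation has a mirror image, obtained by exchanging $X$ and $Z$ and replacing $(\zeta,\delta)$ with $(\zeta^{-1},-\delta)$.

In $H$ we have
\[
[a,b]=\zeta\,Y^a\bigl((\varrho+\delta)Z-Y\bigr)^bZ^{w-a-b},
\]
and the right-hand side has degree $w-a+b$. So $[a,b]\sim0$ for $|a-b|\ge3$. Let
\[
R_k=\varrho^kY^mZ^{m-1},\qquad R'=\varrho^{m-1}Y^{m+1}Z^{m-2}.
\]
Expanding the powers of $\varrho Y=X+Z$, we find in turn
\begin{align*}
R_{m-2}&\sim\mathbf g, & R'&\sim\mathbf f+(m-1)\mathbf g,\\
[m,m-2]&\sim\zeta R_{m-2}\sim\zeta\mathbf g, & [m-2,m]&\sim\zeta^{-1}\mathbf f,\\
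R_{m-1}&\sim(m-1)\zeta^{-1}\mathbf f, & [m,m-1]&\sim(m-1)(\mathbf f+\zeta\delta\mathbf g),\\
[m-1,m]&\sim(m-1)(\mathbf g-\zeta^{-1}\delta\mathbf f), & R_m&\sim[m,m-1]+m[m-1,m].
\end{align*}
Here we used $[m,m-1]\sim\zeta(R_{m-1}+(m-1)\delta R_{m-2})$.

Let $\Omega_1$ be the part of $\Omega$ with $r<m$. Then $\Omega$ is $\Omega_1$ minus its mirror image. Applying $\zeta\sigma$, we see that only $r=m-1$ and $r=m-2$ contribute, and that
\begin{align*}
(-1)^{m-1}\Omega_1&\sim\zeta\Bigl(R_m+m\delta R_{m-1}+\binom m2\delta^2R_{m-2}-mR'\Bigr)\\
&\sim-\zeta\mathbf f+\Bigl(\binom m2\zeta\delta^2+(m-1)\zeta^2\delta\Bigr)\mathbf g .
\end{align*}
This gives the stated coefficient. Since $|\delta|\ge2$, its first term exceeds the other two combined in absolute value.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\tau$ be a Lambert number, and let $\varphi$ range over the odd periodic functions $\Z^2\to\Qb$.
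\begin{enumerate}
\item[(a)] A family of values $\Phi_{2m}(\tau;\varphi)$ is algebraically independent over $\Q(\tau)$ if and only if, for each $m$, its members of index $2m$ are linearly independent over $\Qb$ modulo $\Qb(\tau)$. In particular, each value either lies in $\Qb(\tau)$ or is transcendental over it.
\item[(b)] Suppose that $m\ge3$, or that all $c_n$ vanish. Then $\Phi_{2m}(\tau;\varphi)\in\Qb(\tau)$ if and only if there is a periodic sequence $k_n$ such that, for all $n\ge0$,
\[
c_n=0\qquad\text{and}\qquad P_n=k_nX^w-k_{n+1}Y^w .
\]
\item[(c)] For each $\varphi\ne0$, there is an $m_0$ such that $\tau$ and the numbers $\Phi_{2m}(\tau;\varphi)$, $m\ge m_0$, are algebraically independent.
\end{enumerate}
\end{theorem}

Since $\Phi_{2m}$ is linear in $\varphi$, parts (a) and (b) determine all relations in weights at least $7$. In weights $3$ and $5$, the relations are found by reducing the finitely many elements $h_\zeta$ below, as in Lemma~\ref{lem:basis}. By \eqref{eq:closed}, one cannot always take $m_0=1$.

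\begin{proof}
By Proposition~\ref{prop:series}, there are finite Fourier expansions $P_n=\sum_\zeta\zeta^nP_\zeta$ and $c_n=\sum_\zeta\zeta^nc_\zeta$. Write $h_\zeta=P_\zeta+c_\zeta\Omega$ as
\[
h_\zeta=\sum_{a,b<m}\gamma_\zeta^{a,b}\,[a,b]+(1-\zeta\sigma)g_\zeta ,
\]
with algebraic coefficients. In \eqref{eq:series}, the last term telescopes to $g_\zeta(\frac12,\beta_{-1},\beta_0)\in\Qb[\tau]$. So, by \eqref{eq:beta},
\begin{equation}\label{eq:linear}
\Phi_{2m}(\tau;\varphi)\equiv\sum_{\zeta,a,b}\gamma_\zeta^{a,b}\,\kappa^wB^{a,b}_{m,\zeta}(x_0)\pmod{\Qb(\tau)} .
\end{equation}
By Theorem~\ref{thm:bessel}, the numbers $\kappa^wB^{a,b}_{m,\zeta}(x_0)$ are algebraically independent over $\Qb(e^{ix_0})$, which contains $\Qb(\tau)$. This proves (a).

It also shows that $\Phi_{2m}(\tau;\varphi)\in\Qb(\tau)$ exactly when each $h_\zeta$ vanishes in the specialization of $H_{m,\zeta}$. Hence (b) follows from Lemma~\ref{lem:Omega} and \eqref{eq:kernel}.

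For (c), recall that $\tau$ is transcendental. Suppose that $\Phi_{2m}(\tau;\varphi)\in\Qb(\tau)$ for infinitely many $m$. Regard $\varphi$ as a periodic function of $(u,u')\in\Z^2$, using the integer vectors $v_{-1}$ and $v_0/x_0$. Fix $r\ge2$, and let $G_r(u)=\sum_{u'\ne0}\varphi(u,u')u'^{\,-r}$. By (b), applied to $P_0$, and since $\varphi$ is odd,
\[
\sum_{u\ge1}G_r(u)\,u^{-(2m+1-r)}=0
\]
for infinitely many $m$. The uniqueness theorem for Dirichlet series gives $G_r(u)=0$ for all $u\ge1$ and $r\ge2$. Applying it again, for even and for odd $r$, we get $\varphi(u,u')=0$ for $u\ge1$ and $u'\ne0$. By periodicity, $\varphi=0$. So (c) follows from (a).
\end{proof}

\begin{theorem}\label{thm:e}
The numbers $e$ and $\psi_{2m}(e)/\pi^{2m}$, $m\ge1$, are algebraically independent. In particular, at most one of the numbers $\psi_{2m}(e)$ is algebraic.
\end{theorem}

\begin{proof}
By \eqref{eq:phi0} and Theorem~\ref{thm:main}(a), we must show that $\Phi_{2m}(e;\varphi_0)\notin\Qb(e)$ for each $m$. For $m=1$, Example~\ref{eg:e} shows that the value is congruent to $\sum\rho(n)\beta_n$, with a nonzero periodic sequence $\rho(n)$. So the right-hand side of \eqref{eq:linear} is a nontrivial combination.

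Let $m\ge2$. By Examples~\ref{eg:secant} and \ref{eg:e}, all $c_n$ vanish. By \eqref{eq:chi8}, the coefficient of $XY^{w-1}$ in $P_0$ is a nonzero multiple of $L(2,\chi_8)L(w,\chi_{-8})\ne0$. So Theorem~\ref{thm:main}(b) applies.

Finally, if two of the $\psi_{2m}(e)$ were algebraic, then the two normalized values would both be algebraic over $\Q(\pi)$.
\end{proof}

\section{Eichler integrals of cusp forms}\label{sec:cusp}

Let $f=\sum a_nq^n$ be a normalized newform of weight $2m+1\ge5$ on $\Gamma_1(N)$. We use Shimura's theorem on periods \cite{shimura} in the following form. For all cusps $r,r'$ and all $Q\in\Qb[z]$ of degree at most $w$, the numbers
\[
\int_{r'}^rf(z)Q(z)\,dz-\int_{-r'}^{-r}f(z)Q(-z)\,dz
\]
lie in a single line $\omega\Qb$. The case $Q=z^w$, $r'=0$, $r=\infty$ shows that we may take $\omega=L(f,2m)/\pi^{2m}$. Put
\[
\Phi(\tau;f)=\frac1{L(f,2m)}\sum_{n\ge1}\frac{a_n\cos(2\pi n\tau)}{n^{2m}} .
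\]

\begin{theorem}\label{thm:cusp}
Theorem~\ref{thm:main}(a) remains true if the family includes values $\Phi(\tau;f)$, counted with index $2m$. Moreover, $\Phi(e;f)\notin\Qb(e)$. Hence, for any newforms of distinct odd weights at least $5$, the numbers \eqref{eq:cusp} and $e$ are algebraically independent.
\end{theorem}

\begin{proof}
For $v=(p,q)$, define
\[
\Psi(v)=\frac1\omega\left(\int_\tau^{p/q}f(z)(z-\tau)^w\,dz+\int_{-\tau}^{-p/q}f(z)(z+\tau)^w\,dz\right).
\]
Then $\Psi(1,0)$ is a nonzero rational multiple of $\Phi(\tau;f)$. If $v$ is the first column of $\gamma\in\mathrm{SL}_2(\Z)$, then the first integral equals
\[
-\beta^w\int_{\gamma^{-1}\tau}^{i\infty}(f|\gamma)(z)\,(z-\gamma^{-1}\tau)^w\,dz .
\]
There are finitely many cusp forms $f|\gamma$, and their Eichler integrals are bounded. The second integral is treated in the same way. Hence $\Psi(v_n)\to0$.

In the notation of Lemma~\ref{lem:cocycle}, we have $D(\tau-z)=\beta(q'z-p')-\beta'(qz-p)$. So $\Psi(v)-\Psi(v')=P(\beta,\beta')$, where $P$ is a form of degree $w$ whose coefficients are algebraic, by Shimura's theorem. This form is unchanged when an element of $\Gamma(N)$ is applied to both $v$ and $v'$. It therefore depends only on $D$ and on $v,v'$ modulo $ND$. Thus Proposition~\ref{prop:series} holds for $\Phi(\tau;f)$ with $c_n=0$. So do \eqref{eq:linear} and parts (a) and (b) of Theorem~\ref{thm:main}.

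Now let $\tau=e$, with the vectors of Example~\ref{eg:e}. Let $r_f(z)$ be the even part of the period polynomial $\int_0^{i\infty}f(y)(y-z)^w\,dy$. Since $f$ has period $1$,
\[
P_0\bigl(z+1,\,i(z-1)\bigr)=\frac2\omega\bigl(r_f(z-1)-r_f(z+1)\bigr).
\]
The coefficient of $z^{w-1}$ in $r_f$ is a nonzero multiple of $L(f,2)$. This value is nonzero, by the functional equation and the nonvanishing of $L(\bar f,s)$ for $\operatorname{Re}s\ge m+1$ \cite{js}. So the right-hand side has degree exactly $w-2$. But a nonzero combination of $(z+1)^w$ and $(z-1)^w$ has degree at least $w-1$. Hence $P_0$ is not of the form in Theorem~\ref{thm:main}(b), and $\Phi(e;f)\notin\Qb(e)$.
\end{proof}

\section{Conclusion}

The value of an Eichler integral at a real point is a sum of period polynomials along the continued fraction of that point. For a quadratic irrationality, the sum is a combination of geometric series, which gives the known closed forms. For a Lambert number, it is a combination of values of $E$-functions. We have shown that, in odd weight, the only relations among such values come from telescoping.

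The method does not apply to algebraic $\tau$ of degree at least $3$, and the nature of $\psi_2(\sqrt[3]2)/\pi^2$ remains unknown. Nor have we treated even weight, which includes the cotangent series. There the exponents of Section~\ref{sec:irred} have further coincidences, so that a different proof would be needed in place of Theorem~\ref{thm:irred}.

\end{document}
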